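# A short proof of Sun's bounds for shifted convolution sums with theta series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Sun proved a power saving for $\sum_{n\le X}\lambda_f(n+h)r_\ell(n)$, uniformly for $1\le h\le X$, where $f$ is a holomorphic or Maass newform of arbitrary level and nebentypus. We give one short argument that proves both theorems of that paper in stronger form. It needs no dissection of the circle, no Voronoi formula and no estimates for Bessel functions. Apart from the basic properties of cusp forms, its only non-elementary input is Weil's bound for the classical Kloosterman sum.

## 1. Introduction

Let $f$ be a cuspidal newform of level $D$ and any nebentypus, either holomorphic of weight $k\ge1$ or Maass of weight $k\in\{0,1\}$. Let $\lambda(n)$ be its normalized Hecke eigenvalues. Let $\theta$ be any exponent such that $\lambda(n)\ll n^{\theta+\varepsilon}$; the Hecke relations force $\theta\ge0$. Write $r_\ell(n)$ for the number of representations of $n$ as a sum of $\ell$ squares, and put
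$$S_\ell=\sum_{1\le n\le X}\lambda(n+h)\,r_\ell(n).$$
Throughout, $X>1$, $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. Implied constants depend at most on $f$, $\ell$, $\varepsilon$ and fixed cutoff functions.

### Previous results

One seeks a bound $S_\ell\ll X^{\ell/2-\vartheta_\ell+\varepsilon}$ with $\vartheta_\ell>0$.

Luo [L] obtained the first such bounds, including $\vartheta_2=1/12$, for fixed $h$ and holomorphic $f$ of weight at least $\ell/2+3$.

Lü, Wu and Zhai [LWZ] obtained $\vartheta_3=1/4$ and $\vartheta_\ell=1/2$ for $\ell\ge4$, for holomorphic $f$ and uniformly in $h\le X$. At level one they also obtained $\vartheta_2=1/6$, and $\vartheta_\ell=2/3$ for $\ell\ge6$.

Sun's main theorem [S, Theorem 1] covers every $f$. It states that, uniformly for $1\le h\le X$,
$$S_\ell\ll X^{\frac{\ell}{2}-\frac{\ell-1-2\theta}{12}+\varepsilon}\qquad(2\le\ell\le7).\tag{1}$$
The essential case is $\ell=2$, since the argument of [LWZ] extends to every $f$ when $\ell\ge3$ [S, Remark 1].

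At level one, Sun also proved [S, Theorem 2]
$$\sum_n\lambda(n+h)\,r_2(n)\,\phi(n/X)\ll X^{3/4+\varepsilon}\Delta.\tag{2}$$
Here $\Delta>4$, and $\phi$ is smooth, supported on $[\frac12,1]$, equal to $1$ on $[\frac12+\Delta^{-1},1-\Delta^{-1}]$, with $\phi^{(j)}\ll_j\Delta^j$. This gives $S_2\ll X^{7/8+\theta/2+\varepsilon}$ at level one [S, Corollary 1].

### The result

For a compactly supported $w\in C^2(\mathbb R)$, put
$$\|w\|=\int_{\mathbb R}|w''(t)|\,dt.$$

**Theorem.** *Let $f$ be any newform as above. The following bounds hold uniformly for $1\le h\le X$.*

**(a)** *For every $w\in C^2(\mathbb R)$ supported in $[0,X]$,*
$$\sum_{n\ge1}\lambda(n+h)\,r_2(n)\,w(n)\ll X^{7/4+\varepsilon}\|w\|.$$

**(b)** *We have $S_2\ll X^{11/12+\varepsilon}$, and also $S_2\ll X^{7/8+\theta/2+\varepsilon}$.*

**(c)** *We have $S_3\ll X^{5/4+\varepsilon}$, and $S_\ell\ll X^{(\ell-1)/2+\varepsilon}$ for $\ell\ge4$.*

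Parts (b) and (c) give $\vartheta_2=1/12$, $\vartheta_3=1/4$ and $\vartheta_\ell=1/2$ for $\ell\ge4$. These savings are at least $(\ell-1)/12$ for $2\le\ell\le7$. So **(1) holds, even with $\theta$ replaced by $0$.**

For $w(t)=\phi(t/X)$ we have $\|w\|\ll\Delta/X$, because $\phi''$ is $O(\Delta^2)$ and is supported on two intervals of length $1/\Delta$. So **(2) and its corollary hold at every level.**

### What is new

The main contribution is the proof for $\ell=2$. The only earlier proof of (1) in this generality that I know is Sun's. It uses Jutila's circle method, Voronoi formulas for both $\lambda$ and $r_\ell$, and estimates for $J$-, $Y$- and $K$-Bessel transforms. It also uses bounds for Kloosterman and Salié sums, Selberg's eigenvalue bound and the Rankin–Selberg estimate. Sun's proof of (2) is a second, separate argument, based on Kloosterman's refinement of the circle method.

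Here we write $r_2$ as a divisor sum, which leads to sums of $\lambda$ over arithmetic progressions. The moduli can have any common factor with $D$, so the Voronoi formula of [S], which requires the modulus to be divisible by $D$, does not apply. Instead we express these sums as averages of values of $f$ (Lemma 1). We bound the averages by one modular substitution, Parseval's identity and Weil's bound (Lemma 2). All levels, weights and types of form are treated at once, and no result of [L], [LWZ] or [S] is used.

Compared with [S], the removal of $\theta$ from (1) and the extension of (2) to every level are by-products. We do not recover the sharper level-one exponents of [LWZ].

Several of the ideas are classical. Lemma 1 is a form of Wilton's method [W]. Producing arbitrary weights from translates of one form is also the idea behind the use of the Kirillov model in [BH]. The substitution in Lemma 2 goes back to Kloosterman [K]. The smooth hyperbola identity is familiar from the additive divisor problem; see [M]. Part (c) is the result of [LWZ] as extended in [S, Remark 1], and we include its short proof for completeness.

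## 2. Standard facts

**Weil's bound** [IK, Corollary 11.12]. For integers $b,n$ and $c\ge1$,
$$\Bigg|\sum_{\substack{d\bmod c\\(d,c)=1}}e\Big(\frac{b\bar d+nd}{c}\Big)\Bigg|\le\tau(c)\,c^{1/2}(b,c)^{1/2},\qquad d\bar d\equiv1\pmod c.\tag{3}$$

**Cusp forms.** Write $z=x+iy$ with $y>0$. Put $F=y^{k/2}f$ if $f$ is holomorphic, and $F=f$ if $f$ is a Maass form. For $\gamma\in SL_2(\mathbb Z)$ with bottom row $(c,d)$, put
$$F_\gamma(z)=\Big(\frac{cz+d}{|cz+d|}\Big)^{-k}F(\gamma z).$$
This is a cusp form of weight $k$ for $\Gamma(D)$. We use three basic properties; see [DFI, §§4–6] for background.

**(F1)** *$F_\gamma$ depends only on $(c,d)$ modulo $D$. It has period $D$ in $x$, and $F$ has period $1$.*

Indeed, if $\gamma$ and $\gamma'$ have the same bottom row modulo $D$, then $\gamma'\gamma^{-1}$ lies in $\Gamma_1(D)$, which fixes $F$.

**(F2)** *We have $\int_0^DF_\gamma(x+iy)\,dx=0$, and both $F_\gamma$ and $y\,\partial_xF_\gamma$ are bounded on the upper half-plane.*

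The first statement is cuspidality, and cusp forms are bounded. For the derivative, the Maass operators $R^\pm=iy\partial_x\pm y\partial_y+k/2$ send $F_\gamma$ to cusp forms of weights $k\pm2$. These are again bounded, and $2iy\partial_x=R^++R^--k$. By (F1), the bounds are uniform in $\gamma$.

**(F3)** *There is a nonzero real-analytic function $W$ on $(0,\infty)$ such that*
$$\int_0^1F(x+iy)\,e(-mx)\,dx=\lambda(m)\sqrt y\,W(my)\qquad(m\ge1).$$

This is the Fourier expansion of a newform. We need no formula or estimate for $W$.

**A product rule.** If $w\in C^2(\mathbb R)$ is supported in $[0,X]$, then
$$|w'(t)|\le\|w\|,\qquad |w(t)|\le |t|\,\|w\|.\tag{4}$$
Let $U$ be a fixed smooth function whose derivative has compact support. Leibniz's rule and (4) give, uniformly for $T>0$,
$$\|w(\cdot)\,U(\cdot/T)\|\le\Big(\sup|U|+2\int|U'(s)|\,ds+\int|sU''(s)|\,ds\Big)\|w\|\ll\|w\|.\tag{5}$$

## 3. Sums of coefficients as averages of $F$

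Since $W$ does not vanish identically on $(1,2)$, we can fix a smooth function $V$, compactly supported in $(1,2)$, with
$$\int_1^2V(t)W(t)\,\frac{dt}{t}=1.$$

**Lemma 1.** *Let $w(m)$ be a sequence supported on $1\le m\le X$, and put*
$$K(z)=\sum_m w(m)V(my)\,e(-mx).$$
*Then for every real $\alpha$,*
$$\sum_m\lambda(m)w(m)e(m\alpha)=\int_{1/X}^{2}\int_{-1/2}^{1/2}F(z+\alpha)\,K(z)\,dx\,\frac{dy}{y^{3/2}}.\tag{6}$$
*In the region of integration:*

1. *If $w$ is the indicator function of $[1,X]$, then $K(z)\ll|z|^{-1}$.*
2. *If $w$ is the restriction of a $C^2$ function supported in $[0,X]$, then $K(z)\ll\|w\|\,|z|^{-2}$.*

*Proof.* By (F3), the right side of (6) equals
$$\sum_m\lambda(m)w(m)e(m\alpha)\int_{1/X}^2V(my)W(my)\,\frac{dy}{y}.$$
Each integral is $1$, because $[1/m,2/m]\subset[1/X,2]$.

In case 1, the sequence $w(m)V(my)$ is bounded, has bounded total variation, and is supported on $1\le m\le2/y$. The trivial estimate and partial summation give $K\ll\min(y^{-1},|x|^{-1})\ll|z|^{-1}$.

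In case 2, (4) gives $K\ll\sum_{m\le2/y}m\|w\|\ll\|w\|y^{-2}$. Now put $v(t)=w(t)V(ty)$. Its second differences are
$$v(m+1)-2v(m)+v(m-1)=\int_{-1}^1(1-|s|)\,v''(m+s)\,ds.$$
Multiplying by $e(-mx)$ and summing over $m$ gives $4\sin^2(\pi x)|K(z)|\le\|v\|$. By (5), $\|v\|\ll\|w\|$. Hence also $K\ll\|w\|x^{-2}$, and the claim follows. $\square$

We shall use the elementary estimate
$$\int_{-1/2}^{1/2}\frac{dx}{|z|}\ll\log 2X\qquad(y\ge1/X).\tag{7}$$
Since $F$ is bounded, case 1 of the lemma and (7) give Wilton's bound, uniformly in $\alpha$:
$$\sum_{m\le X}\lambda(m)e(m\alpha)\ll X^{1/2}\log2X.\tag{8}$$
Also, (F3) and Parseval's identity give $\sum_{m\le X}|\lambda(m)W(my)|^2\ll1/y$. Integrating against $dy/y$ over $[1/X,2]$ gives Hecke's bound
$$\sum_{m\le X}|\lambda(m)|^2\ll X.\tag{9}$$

## 4. Arithmetic progressions

**Lemma 2.** *For all integers $b$ and $q\ge1$, and all $z$ in the upper half-plane,*
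$$\sum_{a\bmod q}F\Big(z+\frac aq\Big)e\Big(-\frac{ab}q\Big)\ll\tau(q)^2\,q^{3/2}(b,q)^{1/2}\,\frac{|z|}{\sqrt y}.$$

*Proof.* Write the fractions $a/q$ in lowest terms. It is then enough to show, for each $c\mid q$, that
$$\Sigma_c:=\sum_{\substack{a\bmod c\\(a,c)=1}}F\Big(z+\frac ac\Big)e\Big(-\frac{ab}c\Big)\ll\tau(c)\,c^{3/2}(b,c)^{1/2}\,\frac{|z|}{\sqrt y}.\tag{10}$$

*The substitution.* Put
$$z'=-\frac1{c^2z},\qquad Y=\operatorname{Im}z'=\frac{y}{c^2|z|^2}.$$
If $ad\equiv1\pmod c$, the matrix $\gamma=\begin{pmatrix}a&(ad-1)/c\\c&d\end{pmatrix}$ sends $z'-d/c$ to $z+a/c$. Therefore
$$F(z+a/c)=(z'/|z'|)^k\,F_\gamma(z'-d/c).$$
The first factor has modulus $1$ and does not depend on $a$ or $d$.

Let $d$ run over the classes modulo $cD$ that are prime to $c$. This counts each $a=\bar d$ modulo $c$ exactly $D$ times. Split the sum according to the class $j$ of $d$ modulo $D$.

Within one class, $g(u)=F_\gamma(z'+u)$ is a single function, by (F1). By (F2), it has a Fourier series $g(u)=\sum_{m\ne0}g_m\,e(mu/D)$. So the contribution of the class $j$ to $D\Sigma_c$ has the same modulus as
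$$\sum_{m\ne0}g_mT_m,\qquad\text{where}\quad T_m=\sum_{\substack{d\bmod cD,\ (d,c)=1\\ d\equiv j\bmod D}}e\Big(-\frac{b\bar d}{c}-\frac{md}{cD}\Big).$$

*The coefficients $g_m$.* By (F2), $g\ll1$ and $Yg'\ll1$. Parseval's identity gives $\sum_m(1+m^2Y^2)|g_m|^2\ll1$. By Cauchy–Schwarz,
$$\sum_{m\ne0}|g_m|\ll\Big(\sum_{m\ne0}\frac1{1+m^2Y^2}\Big)^{1/2}\le\Big(\frac\pi Y\Big)^{1/2}\ll\frac{c|z|}{\sqrt y}.\tag{11}$$

*The sums $T_m$.* Detect the condition $d\equiv j\pmod D$ by $D^{-1}\sum_{s\bmod D}e(s(d-j)/D)$. This gives
$$|T_m|\le\max_{n\in\mathbb Z}\Bigg|\sum_{\substack{d\bmod cD\\(d,c)=1}}e\Big(-\frac{b\bar d}{c}+\frac{nd}{cD}\Big)\Bigg|.$$
Replacing $d$ by $d+c$ multiplies the last sum by $e(n/D)$, so it vanishes unless $D\mid n$. If $D\mid n$, it is $D$ times a classical Kloosterman sum modulo $c$. Hence (3) gives
$$|T_m|\le D\,\tau(c)\,c^{1/2}(b,c)^{1/2}.\tag{12}$$

Combining (11) and (12), and summing over the at most $D$ classes $j$, proves (10). $\square$

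**Corollary 3.** *If $w\in C^2(\mathbb R)$ is supported in $[0,X]$, then for all integers $b$ and $q\ge1$,*
$$\sum_{m\equiv b\bmod q}\lambda(m)w(m)\ll\tau(q)^2\,q^{1/2}(b,q)^{1/2}\,\|w\|\,X\log2X.$$

*Proof.* Take $\alpha=a/q$ in (6), multiply by $q^{-1}e(-ab/q)$, and sum over $a$ modulo $q$. The left side becomes the sum to be estimated. By Lemma 2 and case 2 of Lemma 1, the right side is
$$\ll\tau(q)^2\,q^{1/2}(b,q)^{1/2}\,\|w\|\int_{1/X}^2\int_{-1/2}^{1/2}\frac{dx}{|z|}\,\frac{dy}{y^2}.$$
By (7), the double integral is $O(X\log2X)$. $\square$

## 5. Proof of the Theorem

### Part (a)

Let $\chi$ be the nontrivial character modulo $4$, so that $r_2(n)=4\sum_{dv=n}\chi(d)$. Fix a smooth function $U$ on $\mathbb R$ with
$$U(t)=0\quad(t\le\tfrac12),\qquad U(t)+U(1/t)=1\quad(t>0).$$
Insert $1=U(v/d)+U(d/v)$ and interchange $d$ and $v$ in the second term. This gives
$$r_2(n)=4\sum_{dv=n}\big(\chi(d)+\chi(v)\big)\,U(n/d^2).$$

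Put $w_d(t)=w(t)U(t/d^2)$. This function vanishes identically if $d>\sqrt{2X}$, and $\|w_d\|\ll\|w\|$ by (5). Split $v$ into classes $j$ modulo $4$ and put $m=n+h$. Then
$$\sum_n\lambda(n+h)r_2(n)w(n)=4\sum_{d\le\sqrt{2X}}\ \sum_{j\bmod4}\big(\chi(d)+\chi(j)\big)\sum_{m\equiv h+jd\bmod 4d}\lambda(m)\,w_d(m-h).$$

The weight $w_d(\cdot-h)$ is supported in $[0,2X]$, and $(h+jd,4d)\le4(h,d)$. By Corollary 3, the whole sum is
$$\ll X^{1+\varepsilon}\|w\|\sum_{d\le\sqrt{2X}}d^{1/2}(h,d)^{1/2}.$$
Finally,
$$\sum_{d\le R}d^{1/2}(h,d)^{1/2}\le R^{1/2}\sum_{d\le R}(h,d)\le\tau(h)R^{3/2}.$$
Taking $R=\sqrt{2X}$ and using $\tau(h)\ll X^\varepsilon$ proves (a).

### Part (b)

We may assume that $X$ is large. For $1\le H\le X/4$, choose a smooth $w$ supported in $[0,X]$ such that $0\le w\le1$, $w=1$ on $[H,X-H]$, and $\|w\|\ll1/H$.

Let $E$ be the set of integers $n\in[1,X]$ outside $[H,X-H]$. It has $O(H)$ elements. Part (a) and the bound $r_2(n)\le4\tau(n)$ give
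$$S_2\ll X^\varepsilon\Big(\frac{X^{7/4}}{H}+\sum_{n\in E}|\lambda(n+h)|\Big).$$
By Cauchy–Schwarz and (9), the sum over $E$ is $O(\sqrt{HX})$. The choice $H=X^{5/6}$ gives $S_2\ll X^{11/12+\varepsilon}$.

This implies the second bound when $\theta\ge1/12$. When $\theta<1/12$, bound the sum over $E$ by $O(HX^{\theta+\varepsilon})$ and take $H=X^{7/8-\theta/2}$.

### Part (c)

Put $\Theta(\alpha)=\sum_{|v|\le\sqrt X}e(\alpha v^2)$. By orthogonality and (8),
$$S_\ell=\int_0^1\Theta(\alpha)^\ell\,e(h\alpha)\sum_{h<m\le X+h}\lambda(m)e(-m\alpha)\,d\alpha\ \ll\ X^{1/2+\varepsilon}\int_0^1|\Theta(\alpha)|^\ell\,d\alpha.$$
Parseval's identity gives
$$\int_0^1|\Theta(\alpha)|^4\,d\alpha\le\sum_{0\le n\le2X}r_2(n)^2\ll X^{1+\varepsilon}.$$
For $\ell=3$, Hölder's inequality gives $\int_0^1|\Theta|^3\ll X^{3/4+\varepsilon}$. For $\ell\ge4$, the trivial bound $\Theta\ll X^{1/2}$ gives $\int_0^1|\Theta|^\ell\ll X^{\ell/2-1+\varepsilon}$. This proves (c) and completes the proof of the Theorem. $\blacksquare$

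## References

[BH] V. Blomer and G. Harcos, *The spectral decomposition of shifted convolution sums*, Duke Math. J. **144** (2008), 321–339.

[DFI] W. Duke, J. B. Friedlander and H. Iwaniec, *The subconvexity problem for Artin L-functions*, Invent. Math. **149** (2002), 489–577.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc. Colloq. Publ. **53**, 2004.

[K] H. D. Kloosterman, *Asymptotische Formeln für die Fourierkoeffizienten ganzer Modulformen*, Abh. Math. Sem. Univ. Hamburg **5** (1927), 337–352.

[L] W. Luo, *Shifted convolution of cusp-forms with θ-series*, Abh. Math. Semin. Univ. Hambg. **81** (2011), 45–53.

[LWZ] G. Lü, J. Wu and W. Zhai, *Shifted convolution of cusp-forms with θ-series*, Ramanujan J. **40** (2016), 115–133.

[M] T. Meurman, *On the binary additive divisor problem*, in: Number Theory (Turku, 1999), de Gruyter, Berlin, 2001, 223–246.

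[S] Q. Sun, *Shifted convolution sums involving theta series*, arXiv:1705.00839 (2017).

[W] J. R. Wilton, *A note on Ramanujan's arithmetical function τ(n)*, Proc. Cambridge Philos. Soc. **25** (1929), 121–129.
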